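\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\BA}{{\mathbb A}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\CA}{{\mathcal A}}
\newcommand{\CB}{{\mathcal B}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CR}{{\mathcal R}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\SO}{{\mathrm{SO}}}
\newcommand{\Sp}{{\mathrm{Sp}}}
\newcommand{\Hom}{{\mathrm{Hom}}}
\newcommand{\Ad}{{\mathrm{Ad}}}
\newcommand{\wt}{\widetilde}
\newcommand{\bs}{\backslash}
\newcommand{\abs}{|\cdot|}
\newcommand{\pair}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title[Bessel Periods and Arthur Parameters]{Bessel Periods and the Longest Blocks of Arthur Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

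\subjclass[2020]{Primary 11F70, 22E55; Secondary 11F67, 22E50}
\keywords{Bessel Periods, Global Arthur Parameters, Eisenstein Series, Residue Method}

\begin{abstract}
We give a short proof of the theorem of Jiang and Zhang on the global Arthur parameters of two cuspidal representations of special orthogonal groups with a non-zero Bessel period. The proof uses no zeta integrals, and it yields a statement in which neither parameter has to be generic.
\end{abstract}

\maketitle

\section{Introduction}

A Bessel period pairs a cusp form on a special orthogonal group $G$ with a cusp form on a smaller special orthogonal group $H$. For generic Arthur parameters, its non-vanishing is the subject of the conjecture of Gan, Gross and Prasad (\cite{GGP12}). For non-generic parameters, such as those of the Saito--Kurokawa forms, the same authors expect a further obstruction, which lies in the shape of the two parameters (\cite{GGP20}).

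\begin{prob}[Structure of the Parameters]\label{prob}
Let $\pi$ and $\sigma$ be irreducible cuspidal automorphic representations of $G$ and $H$ with a non-zero Bessel period. How are their global Arthur parameters $\psi_\pi$ and $\psi_\sigma$ related?
\end{prob}

D. Jiang and L. Zhang gave an answer when one parameter is generic. Their Theorem 3.1 in \cite{JZ19} says that if $\psi_\pi=(\eta_1,1)\boxplus\cdots\boxplus(\eta_r,1)$, then
$$
\psi_\sigma=(\zeta_1,1)\boxplus\cdots\boxplus(\zeta_l,1)\boxplus(\xi_1,2)\boxplus\cdots\boxplus(\xi_p,2),
$$
where every $\xi_j$ is one of the $\eta_i$. Their Theorem 3.3 is the same statement with $\pi$ and $\sigma$ interchanged. The proofs compare poles on the two sides of a Rankin--Selberg identity, and most of the work lies in the theory quoted from \cite{JZ20}. This includes the unfolding of the global zeta integrals, their Euler factorization through the uniqueness of local Bessel models, the unramified computation, the non-vanishing of the ramified and archimedean zeta integrals, and the holomorphy of normalized local intertwining operators.

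Our objective is to prove both theorems without any of these ingredients. Call a summand $(\tau,b)$ of a parameter a {\sl block of length $b$}. We show the following (Theorem \ref{thm-main}), which contains both theorems: {\sl if $b\geq2$ is the largest length occurring in $\psi_\pi$ or $\psi_\sigma$, and $(\tau,b)$ is a block of one of them, then $(\tau,b-1)$ is a block of the other.}

Suppose that $(\tau,b)$ belongs to $\sigma$. An Eisenstein series built from $\tau$ and $\sigma$ then has a residue $\CE$ at $\frac{b+1}{2}$. Consider the Bessel period of $\CE$ against the Eisenstein series $E(s)$ built from $\tau$ and $\pi$, for real $s$ with $0<s<\frac b2$. The proof has three steps.
\begin{enumerate}
\item The period is zero, because at an unramified place the exponents of $\CE$ are too large compared with those of $E(s)$.
\item If $E(s)$ were holomorphic at $\frac b2$, the period would be $c\cdot(\frac b2-s)^{-1}$ up to a term of smaller order. The constant $c$ comes from the constant terms, and is non-zero because the period of $\pi$ and $\sigma$ is non-zero. Hence $E(s)$ has a pole at $\frac b2$.
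\item The residue there is square-integrable, so it has an Arthur parameter. This is possible only if $(\tau,b-1)$ is a block of $\psi_\pi$.
\end{enumerate}
From the endoscopic classification we use only the existence of the parameter of a discrete automorphic representation, which the statement already presupposes. The other quoted results are standard, and are stated where they are needed.

The method has a history, and we list the work on which we draw.
\begin{enumerate}
\item Detecting a pole of an Eisenstein series by a truncated period is the {\sl residue method} of Jacquet and Rallis (\cite{JR92}; see also \cite{PWZ19}). Ginzburg, Jiang and Rallis (\cite{GJR04}) paired an Eisenstein series with a residual representation in order to obtain the non-vanishing of central $L$-values.
\item The closest models for Steps (1) and (2) are the papers of Ichino and Yamana (\cite{IY19}) and of Haan (\cite{H20}) on unitary groups. They treat generic parameters, the case $b=1$, by regularized periods in the style of \cite{JLR99} and a local vanishing argument. Haan also constructs regularized Bessel periods in general. He points out that the method avoids unramified zeta integrals, and anticipates applications to non-tempered cases. We need only Arthur's truncation on the smaller group, with a single correction term.
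\item The exchange of roots in Section \ref{ssec-roots} is the technique of \cite[Chapter 7]{GRS11}. The accompanying estimate imitates the support argument for Whittaker functions in \cite{JPSS83}.
\item Lemma \ref{lem-local} is a weak form of the local principle that a Bessel functional forces the parameters to be relevant. For much finer local results see \cite{MW12}, \cite{GGP20} and \cite{CCW26}.
\end{enumerate}
We also mention that Haan and Kwon (\cite{HK26}) have answered Problem \ref{prob}, by theta correspondence, when $\sigma$ is the trivial representation of $\SO_3$.

Section \ref{sec-pre} fixes the notation and constructs $\CE$. Section \ref{sec-local} contains the local lemma for Step (1), and Section \ref{sec-reg} the computation for Step (2). The theorems are stated and proved in Section \ref{sec-main}.

\section{Bessel Periods and Eisenstein Series}\label{sec-pre}

Let $k$ be a number field with adele ring $\BA$, and fix a non-trivial character $\psi_k$ of $k\bs\BA$. For an algebraic group $R$ we write $[R]=R(k)\bs R(\BA)$, with volume one if $R$ is unipotent. A smooth function on an adelic group is right invariant under some compact open subgroup of the finite adelic points. The letter $\partial$ denotes an element of the archimedean enveloping algebra, acting by right differentiation. A smooth function $\varphi$ has {\sl uniform moderate growth} if $|\partial\varphi(g)|\ll_\partial\|g\|^r$ with $r$ independent of $\partial$.

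\subsection{Arthur parameters}\label{ssec-ap}
Let $Z$ be a non-degenerate quadratic space over $k$. We exclude the hyperbolic plane, whose group has no discrete parameter. Every irreducible representation $\rho$ in the discrete spectrum of $\SO(Z)$ has a global Arthur parameter $\psi_\rho=\boxplus_i(\tau_i,b_i)$. Here the $\tau_i$ are self-dual unitary cuspidal representations of general linear groups, and at almost all places the Satake parameter of $\rho$, in the standard representation, is that of the isobaric sum of the multiset
\begin{equation}\label{supp}
\bigl\{\tau_i\abs^{\frac{b_i+1}{2}-j}\bigr\}_{i,\ 1\leq j\leq b_i}.
\end{equation}
This is part of the endoscopic classification (\cite{A13}; see \cite{CZ21} and \cite{I23} for groups that are not quasi-split), which we take as given, as is done in \cite{JZ19}.

We use three classical facts about unitary cuspidal representations $\tau,\tau'$ of general linear groups (\cite{JS81}, \cite{Sh81}).
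\begin{enumerate}
\item[(G1)] An unramified component $\tau_v$ is induced from characters $\mu_j$ whose exponents $e(\mu_j)$, defined by $|\mu_j|=\abs^{e(\mu_j)}$, lie in $(-\frac12,\frac12)$.
\item[(G2)] $L^S(s,\tau\times\tau')$ is finite and non-zero for real $s\geq1$, except for a pole at $s=1$ when $\tau'\cong\tau^\vee$.
\item[(G3)] A finite multiset of twists of cuspidal representations is determined by the Satake parameters of its isobaric sum at almost all places.
\end{enumerate}

\subsection{Bessel periods}
A {\sl Bessel pair} consists of non-degenerate quadratic spaces $W$ and
$$
V=(Y\oplus Y^*)\perp ke\perp W,
$$
where $Y$ and $Y^*$ are totally isotropic with dual bases $y_1,\dots,y_\ell$ and $y_1^*,\dots,y^*_\ell$, and $\ell\geq0$. Put $G=\SO(V)$, $H=\SO(W)$ and $y_{\ell+1}=e$. Let $Y_i$ be the span of $y_1,\dots,y_i$, and let $N$ be the unipotent radical of the stabilizer in $G$ of the flag $Y_1\subset\dots\subset Y_\ell$. The formula
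\begin{equation}\label{nu}
\nu(n)=\psi_k\Bigl(\sum_{i=1}^{\ell}\pair{ny_{i+1},y_i^*}\Bigr)
\end{equation}
defines a character of $[N]$, which we extend trivially across $H(\BA)$. The Bessel period of cusp forms $\varphi$ on $G$ and $\varphi'$ on $H$ is
$$
\CB(\varphi,\varphi')=\int_{[H]}\varphi^\nu(h)\varphi'(h)\,dh,
\qquad
\varphi^\nu(g)=\int_{[N]}\varphi(ng)\nu(n)^{-1}\,dn.
$$
In \cite{JZ19} the form $\varphi'$ is conjugated. This makes no difference, because $\sigma$ and $\overline\sigma$ have the same parameter. A cuspidal representation is always taken with a fixed realization, which may be arbitrary. Over a $p$-adic field, a {\sl Bessel functional} for representations $\Pi$ of $G$ and $\Pi'$ of $H$ is an element of $\Hom_{NH}(\Pi\otimes\Pi',\nu)$.

We assume $W\neq0$ until the proof of Theorem \ref{thm-main}.

\subsection{A family of Eisenstein series}\label{ssec-es}
Let $\tau$ be a self-dual unitary cuspidal representation of $\GL_a=\GL(X)$. For $Z=V$ or $W$, put $\wt Z=(X\oplus X^*)\perp Z$, with $X$ and $X^*$ totally isotropic and in duality. The stabilizer $P_Z$ of $X$ in $\SO(\wt Z)$ is a self-associate maximal parabolic subgroup, which we take to be standard. Its Levi subgroup is $\GL(X)\times\SO(Z)$. Fix a good maximal compact subgroup, and extend $|\det|$ from $\GL(X)$ to a function $g\mapsto|g|$ by the Iwasawa decomposition. For $t>0$, let $z_t\in\GL(X)(\BA)$ be the positive real scalar, placed diagonally at the archimedean places, with $|z_t|=t$.

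Let $\rho$ be a cuspidal representation of $\SO(Z)$, and let $\CA(\tau\otimes\rho)$ be the space of $K$-finite automorphic forms unitarily induced from $\tau\otimes\rho$. For $f$ in this space, put $f_s(g)=|g|^sf(g)$ and let $E(f,s)$ be the Eisenstein series. Let $\rho^w$ be the conjugate of $\rho$ by a rational involution in $\mathrm O(Z)$ of determinant $(-1)^a$. It has the same parameter as $\rho$. We recall the following from \cite[II.1.7, IV.1, IV.3.11]{MW95} and \cite{BL24}.
\begin{enumerate}
\item[(E1)] $E(f,s)$ is meromorphic in $s$. Away from its poles it has uniform moderate growth, locally uniformly in $s$.
\item[(E2)] Its constant term along $P_Z$ is $f_s+(M(s)f)_{-s}$, where $M(s)f$ stays in a finite-dimensional subspace of $\CA(\tau\otimes\rho^w)$ and has the same poles as $E(f,s)$. Its constant terms along the other proper standard parabolic subgroups vanish.
\item[(E3)] Its poles at real $s>0$ are simple, and the residues are square-integrable.
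\end{enumerate}

\begin{lem}[The First Pole]\label{lem-pole}
Let $(\tau,b)$ be a block of maximal length in $\psi_\rho$, with $b\geq2$. Then $E(f,s)$ has a pole at $s=\frac{b+1}2$ for some $f\in\CA(\tau\otimes\rho^w)$.
\end{lem}

\begin{proof}
Let $f$ be factorizable, and spherical outside a large finite set $S$. By the Gindikin--Karpelevich formula, $M(s)f$ is the product of $\otimes_{v\in S}M_v(s)f_v$, the spherical vector outside $S$, and
\begin{equation}\label{gk}
\frac{L^S(s,\tau\times\rho)\,L^S(2s,\tau,\mathbf r)}{L^S(s+1,\tau\times\rho)\,L^S(2s+1,\tau,\mathbf r)},
\end{equation}
where $\mathbf r$ is $\mathrm{Sym}^2$ or $\wedge^2$. At $s=\frac{b+1}2$, the two Euler products involving $\mathbf r$ converge absolutely by (G1). Expand $L^S(s,\tau\times\rho)$ by \eqref{supp}. Since $b$ is maximal, every factor is evaluated at a point $\geq1$, and one factor is $L^S(\cdot,\tau\times\tau)$ at $1$. So \eqref{gk} has a pole, by (G2).

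The unnormalized operator $M_v(s)$ is not zero at any point. Indeed, a suitable section supported in the open Bruhat cell has $(M_v(s)f_v)(1)=1$ for all $s$, and the $K_v$-finite vectors are dense. We may therefore choose the $f_v$ so that the pole survives.
\end{proof}

\section{A Local Obstruction}\label{sec-local}

In this section the groups are split over a $p$-adic field with uniformizer $\varpi$, and $\times$, $\rtimes$ denote normalized parabolic induction. We say that an unramified character $\chi$ {\sl occurs in} an irreducible representation $\Pi$ if $\chi$ or $\chi^{-1}$ is a $\GL_1$-component of the cuspidal support of $\Pi$. Here $\SO_2$ is counted as $\GL_1$.

If $\Sigma'$ is any smooth representation, possibly of infinite length, then
\begin{equation}\label{occurs}
\text{$\chi$ occurs in every irreducible subquotient of $\chi\rtimes\Sigma'$.}
\end{equation}
To see this, attach to a cuspidal support the product of the numbers $(\chi(\varpi)-\mu(\varpi))(\chi(\varpi)-\mu(\varpi)^{-1})$ over its unramified $\GL_1$-components $\mu$. This regular function is an element of the Bernstein center. The action of the center is compatible with parabolic induction (\cite[2.13--2.16]{BD84}), so this element annihilates $\chi\rtimes\Sigma'$, and \eqref{occurs} follows.

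We also need the standard passage to codimension one (\cite[Theorem 15.1]{GGP12}). Let $\Pi$ and $\Pi'$ be irreducible representations of $\SO(V)$ and $\SO(W)$. Let $\omega$ be an irreducible supercuspidal representation of $\GL_{\ell+1}$ such that no unramified twist of $\omega$ or $\omega^\vee$ appears in the cuspidal support of $\Pi$. The sum of $W$ and $\ell+1$ hyperbolic planes contains $V$ as a hyperplane, and
\begin{equation}\label{ggp}
\Hom_{NH}(\Pi\otimes\Pi',\nu)\cong\Hom_{\SO(V)}\bigl((\omega\rtimes\Pi')\otimes\Pi,\BC\bigr).
\end{equation}

\begin{lem}[Local Obstruction]\label{lem-local}
Let $\Pi_1$ and $\Pi_2$ be irreducible representations of the two groups of a Bessel pair, in either order, with a non-zero Bessel functional. Suppose that $\Pi_1$ is a subquotient of $(\chi\circ\det_{\GL_2})\rtimes\Sigma$, with $\chi$ unramified and $\Sigma$ smooth. Then $\chi$ occurs in $\Pi_2$.
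\end{lem}

\begin{proof}
Let $\Pi_i$ be a representation of $\SO(Z_i)$. By \eqref{ggp}, we may replace the representation $\Pi'$ of the smaller group by a suitable irreducible constituent of $\omega\rtimes\Pi'$, where we choose $\omega$ not to be an unramified character. This does not affect whether $\chi$ occurs. It also preserves the hypothesis on $\Pi_1$, since $\omega\times(\chi\circ\det)\cong(\chi\circ\det)\times\omega$. After at most two such replacements, $Z_2$ is a hyperplane in $Z_1$.

Put $d=\dim Z_1\geq4$. Let $P_2\subset\SO(Z_1)$ be the inducing parabolic subgroup, which stabilizes an isotropic plane. Choose a line in the intersection of this plane with $Z_2$. Write its stabilizer in $\SO(Z_1)$ as $P_1=(\GL_1\times G_0)U$, with $\GL_1\subset\SO(Z_2)$. Every isotropic plane meets $Z_2$, and $\SO(Z_2)$ is transitive on the isotropic lines of $Z_2$. Hence
$$
\SO(Z_1)=P_2\cdot P_1\cdot\SO(Z_2)=P_2\cdot G_0\cdot\SO(Z_2).
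$$
A function $f$ in $(\chi\circ\det)\rtimes\Sigma$ is left invariant under $U$, and transforms on the left under $\GL_1$ by $\chi\abs^{(d-3)/2}$. The modulus character of $P_1\cap\SO(Z_2)$ is $\abs^{d-3}$. Therefore
$$
f\longmapsto\bigl(h\mapsto(g_0\mapsto f(g_0h))\bigr),\qquad h\in\SO(Z_2),\ g_0\in G_0,
$$
is an $\SO(Z_2)$-equivariant embedding into $\chi\rtimes\Sigma'$, where $\Sigma'$ is the space of smooth $\Sigma$-valued functions on $G_0$. Since $\Pi_2^\vee$ is a quotient of the restriction of $\Pi_1$, the lemma follows from \eqref{occurs}.
\end{proof}

\section{Regularized Bessel Periods}\label{sec-reg}

We return to the number field. The spaces $\wt V\supset\wt W$ form a Bessel pair with the same $Y$ and $e$. Denote its groups by $\wt G$, $\wt H$ and $\wt N$. In this section $\varphi^\nu$ is taken along $\wt N$. Put $P=P_V\subset\wt G$ and $Q=P_W=LU_Q\subset\wt H$, where $L=\GL(X)\times H$. Let $K$ be the maximal compact subgroup of $\wt H(\BA)$, and let $[L]^1$ be the part of $[L]$ on which $|m|=1$. The modulus characters are $\delta_P(z_t)=t^{\dim V+a-1}$ and $\delta_Q(z_t)=t^{\dim W+a-1}$, so that
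\begin{equation}\label{delta}
\delta_P(z_t)^{1/2}\delta_Q(z_t)^{-1/2}=t^{\ell+\frac12}.
\end{equation}

\subsection{Exchange of roots}\label{ssec-roots}
We compare the constant term $(\varphi^\nu)_Q$ with $\varphi_P$. When $\ell=0$, the two lemmas of this subsection are trivial.

Identify the Lie algebra of $\wt G$ with $\wedge^2\wt V$ by $(x\wedge y)v=\pair{y,v}x-\pair{x,v}y$. Let $V_i$ be the orthogonal complement of $Y_i$ in $V$, for $0\leq i\leq\ell+1$. The Lie algebra of $N$ is $\sum_{j=1}^\ell y_j\wedge V_j$. Put
$$
U_i=\exp\bigl(X\wedge(X+V_i)\bigr),\qquad B_j=\exp(y_j\wedge X^*),\qquad B=B_1\cdots B_\ell.
$$
Then $U_0$ is the unipotent radical of $P$. The group $B$ is abelian, and we write its elements as $u=(u_1,\dots,u_\ell)$ with $u_j\in X^*$. Define
$$
D_i=B_1\cdots B_i\,N\,U_{i+1}\qquad(0\leq i\leq\ell),
$$
so that $D_0=NU_1$ and $D_\ell=\wt NU_Q$.

For $1\leq i\leq\ell$, the product $N_i=B_1\cdots B_iNU_i$ is the unipotent radical of the stabilizer of the flag
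$$
Y_1\subset\dots\subset Y_i\subset Y_i+X\subset\dots\subset Y_\ell+X.
$$
It acts on $Y_{\ell+1}+X$ by block upper triangular unipotent matrices, in the order $y_1,\dots,y_i,X,y_{i+1},\dots,y_{\ell+1}$. Let $u(n)\in X^*$ and $x(n)\in X$ be the blocks of $n$ in the positions $(y_i,X)$ and $(X,y_{i+1})$. These are homomorphisms, with kernels $D_{i-1}$ and $D_i$ respectively. If $\nu$ is defined on $N_i(\BA)$ by \eqref{nu}, matrix multiplication gives
\begin{equation}\label{heis}
\nu(nn')=\nu(n)\nu(n')\psi_k(\pair{u(n),x(n')}).
\end{equation}
Thus each $D_i$ is a group with character $\nu$, and both are preserved by $L$. We write
$$
\varphi^{(i)}(g)=\int_{[D_i]}\varphi(ng)\nu(n)^{-1}\,dn.
$$
In particular $\varphi^{(\ell)}=(\varphi^\nu)_Q$.

\begin{lem}[Decay]\label{lem-decay}
Let $F$ be a function of uniform moderate growth on $\wt G(\BA)$, with growth exponent $r$, such that $F(ng)=\nu(n)F(g)$ for $n\in D_0(\BA)$.
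\begin{enumerate}
\item For $g$ in a fixed compact set, the function $u\mapsto F(ug)$ on $B(\BA)$ has compact support in the finite variable and decreases rapidly in the archimedean variable. For fixed $r$ and fixed level, the support is uniform in $F$, and each bound is linear in finitely many of the seminorms $\sup_g|\partial F(g)|\,\|g\|^{-r}$.
\item If $\int_{B(\BA)}F(ug)\,du=0$ for all $g$, then $F=0$.
\end{enumerate}
\end{lem}

\begin{proof}
For $1\leq i\leq\ell$, choose $v_i\in V_i$ with $\pair{v_i,y_{i+1}}=1$, and put $n_i(x)=\exp(x\wedge v_i)$ for $x\in X$. If $u\in B_1\cdots B_i$, then
$$
\Ad(u)(x\wedge v_i)=x\wedge v_i+\sum_{j\leq i}\pair{u_j,x}\,y_j\wedge v_i
$$
lies in the Lie algebra of $D_0$. Evaluating $\nu$ on its exponential, we get
\begin{equation}\label{osc}
F(u\,n_i(x)\,g)=\psi_k(\pair{u_i,x})\,F(ug)\qquad\text{for } u\in(B_1\cdots B_i)(\BA).
\end{equation}

(1) Write a general $u$ as $u_{\leq i}u_{>i}$, and apply \eqref{osc} with $u_{>i}g$ in place of $g$. Suppose that the finite part of $u_{>i}$ is confined to a compact set. Then $n_i(x)$ can be deleted from the left side for all small finite adelic $x$. So $F(ug)=0$ unless the finite part of $u_i$ also lies in a compact set. Descending induction on $i$ gives the assertion on the support.

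Next put $t_j=1+|u_{j,\infty}|$. The element $\Ad(u_{>i})^{-1}(x\wedge v_i)$ is at most quadratic in $u_{>i}$. Differentiating \eqref{osc} $m_i$ times at $x=0$ therefore gives
$$
|F(ug)|\ll t_i^{-m_i}\prod_{j>i}t_j^{2m_i}\prod_{j}t_j^{r'},
$$
with $r'$ independent of $m_i$. Multiply these $\ell$ bounds. The exponent of $t_j$ in the product is $-m_j+2\sum_{i<j}m_i+\ell r'$. Choosing $m_1,m_2,\dots$ successively makes all the exponents as negative as we like.

(2) Let $F_i(g)$ be the integral of $F(ug)$ over $(B_1\cdots B_i)(\BA)$, with $F_0=F$. By \eqref{osc}, $x\mapsto F_i(n_i(x)g)$ is the Fourier transform of the continuous integrable function $u_i\mapsto F_{i-1}(u_ig)$ on $B_i(\BA)$. So $F_i=0$ implies $F_{i-1}=0$.
\end{proof}

\begin{lem}[Exchange of Roots]\label{lem-exch}
If $\varphi$ has uniform moderate growth on $[\wt G]$, then
$$
(\varphi^\nu)_Q(g)=\int_{B(\BA)}\varphi^{(0)}(ug)\,du.
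$$
\end{lem}

\begin{proof}
Let $\varphi^C$ be the $\nu$-coefficient of $\varphi$ along $C=D_i\cap D_{i-1}$. Expand $n\mapsto\nu(n)^{-1}\varphi^C(ng)$ in a Fourier series on $[D_{i-1}/C]=[X]$. By \eqref{heis}, conjugation by $\gamma\in B_i(k)=X^*(k)$ multiplies $\nu(n)$ by $\psi_k(\pair{\gamma,x(n)})$. So the expansion at $n=1$ reads
$$
\varphi^C(g)=\sum_{\gamma\in B_i(k)}\varphi^{(i-1)}(\gamma g).
$$
Since $D_i=C\rtimes B_i$, integration over $[B_i]$ gives $\varphi^{(i)}(g)=\int_{B_i(\BA)}\varphi^{(i-1)}(ug)\,du$. Now iterate. The resulting multiple integral converges absolutely by Lemma \ref{lem-decay}.
\end{proof}

\subsection{The polar part of the period}
Call a function $\varphi$ of uniform moderate growth on $[\SO(\wt Z)]$ {\sl elementary} if its constant terms along the proper standard parabolic subgroups other than $P_Z$ vanish, and
$$
\varphi_{P_Z}=\sum_\lambda\varphi_\lambda,\qquad \varphi_\lambda(z_tg)=\delta_{P_Z}(z_t)^{1/2}\,t^\lambda\,\varphi_\lambda(g),
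$$
for finitely many real {\sl exponents} $\lambda$. Each $\varphi_\lambda$ is then cuspidal on the Levi subgroup, hence rapidly decreasing on its Siegel sets modulo the $z_t$. By (E1) and (E2), $E(f,s)$ is elementary at a regular point $s>0$, with exponents $\pm s$. A residue at $s_0>0$ is elementary with the single exponent $-s_0$. Right translation preserves these properties.

Let $\varphi$ and $\varphi'$ be elementary on $\wt G$ and $\wt H$. Fix a large $T$, and let $\theta$ be the characteristic function of $\{h\in\wt H(\BA):|h|>T\}$. Arthur's truncation of $\varphi'$ is
$$
\Lambda\varphi'(h)=\varphi'(h)-\sum_{\gamma\in Q(k)\bs\wt H(k)}(\theta\varphi'_Q)(\gamma h).
$$
It is rapidly decreasing, with bounds depending only on the level and the growth bounds of $\varphi'$ (\cite[Lemma 1.4]{A80}). Define
\begin{equation}\label{reg}
\CB^*(\varphi,\varphi')=\int_{[\wt H]}\varphi^\nu\,\Lambda\varphi'\,dh
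+\int_{L(k)U_Q(\BA)\bs\wt H(\BA)}\theta\,(\varphi^\nu)_Q\,\varphi'_Q\,dh,
\end{equation}
and
\begin{equation}\label{c}
c(\varphi_\lambda,\varphi'_{\lambda'})=\int_K\int_{B(\BA)}\int_{[L]^1}\varphi_\lambda^{(0)}(mu\kappa)\,\varphi'_{\lambda'}(m\kappa)\,dm\,du\,d\kappa.
\end{equation}
The integral \eqref{c} converges absolutely. Indeed, Lemma \ref{lem-decay} applies to $g\mapsto\varphi^{(0)}_\lambda(mg)$ with seminorms $\ll\|m\|^r$, and $\varphi'_{\lambda'}$ decreases rapidly in $m$.

\begin{prop}[Polar Part]\label{prop-polar}
Suppose that $\lambda+\lambda'+\frac12<0$ for all exponents $\lambda$ of $\varphi$ and $\lambda'$ of $\varphi'$. Then \eqref{reg} converges absolutely, $\CB^*$ transforms under $(\wt N\wt H)(\BA)$ by $\nu$, and
\begin{equation}\label{polar}
\CB^*(\varphi,\varphi')=\CR(\varphi,\varphi')-\sum_{\lambda,\lambda'}\frac{T^{\lambda+\lambda'+\frac12}}{\lambda+\lambda'+\frac12}\,c(\varphi_\lambda,\varphi'_{\lambda'}).
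\end{equation}
The remainder $\CR$ is defined without any condition on the exponents. If one of the two forms is fixed and the other is $E(f,s)$, with $s$ in a compact subinterval of $(0,\infty)$ free of poles, then $\CR$ is bounded and the coefficients $c$ are continuous in $s$.
\end{prop}

\begin{proof}
In the second integral of \eqref{reg}, write $h=z_tm\kappa$, with measure $\delta_Q(z_t)^{-1}\frac{dt}t\,dm\,d\kappa$. By Lemma \ref{lem-exch} and a change of variable in $B=\Hom(X,Y)$,
$$
(\varphi^\nu)_Q(z_tm\kappa)=t^{-\ell}\int_{B(\BA)}\varphi^{(0)}(z_tmu\kappa)\,du.
$$
Split $\varphi^{(0)}$ as $(\varphi_P)^{(0)}+(\varphi-\varphi_P)^{(0)}$. By \eqref{delta}, the first part contributes
$$
\sum_{\lambda,\lambda'}c(\varphi_\lambda,\varphi'_{\lambda'})\int_T^\infty t^{\lambda+\lambda'+\frac12}\,\frac{dt}t,
$$
which is the explicit term in \eqref{polar}. Let $\CR$ be the contribution of the second part plus the first integral of \eqref{reg}.

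To bound the second part we use the usual approximation by the constant term: for every $n$ there is $r_n$ such that
\begin{equation}\label{approx}
|\partial(\varphi-\varphi_P)^{(0)}(z_tg)|\ll_{n,\partial}t^{-n}\|g\|^{r_n}\qquad(t\geq1).
\end{equation}
We recall the reason. Let $\varphi_{U_1}$ be the average of $\varphi$ over $[U_1]$. The function $x\mapsto\partial\varphi_{U_1}(xz_tg)$ on $[U_0/U_1]\cong[X]$ has mean value $\partial\varphi_P(z_tg)$. It factors through a real torus whose size is polynomial in $\|g\|$. Since $\Ad(z_t^{-1})$ contracts the Lie algebra of $U_0$, each differentiation in $x$ gains a fixed negative power of $t$ and costs a fixed power of $\|g\|$. Its Fourier series therefore shows that it differs from its mean by $O(t^{-n}\|g\|^{r_n})$. Integration over $[N]$, which commutes with $z_t$, gives \eqref{approx}.

By \eqref{approx} and Lemma \ref{lem-decay},
$$
\int_{B(\BA)}|(\varphi-\varphi_P)^{(0)}(z_tmu\kappa)|\,du\ll_n t^{-n}\|m\|^{r_n}.
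$$
The function $\varphi'_Q(z_tm\kappa)$ grows polynomially in $t$ and decreases rapidly in $m$. So $\CR$ converges for all exponents. By (E1) and (E2), these bounds and those for \eqref{c} are uniform in $s$. This gives the boundedness of $\CR$ and, by dominated convergence, the continuity of the coefficients.

Equivariance under $\wt N(\BA)$ is clear. Translating both forms by $h_0\in\wt H(\BA)$ amounts to replacing $\theta$ by $\theta'(h)=\theta(hh_0^{-1})$, both in $\Lambda$ and in \eqref{reg}. On the support of $\theta'-\theta$, the number $|h|$ stays in a compact subset of $(0,\infty)$. Hence
$$
\int_{Q(k)\bs\wt H(\BA)}(\theta'-\theta)\,\varphi^\nu\,\varphi'_Q\,dh
$$
converges absolutely. The replacement subtracts this integral from the first term of \eqref{reg} and adds it to the second.
\end{proof}

\subsection{Non-vanishing of the polar part}
Let $\pi$ and $\sigma$ be cuspidal representations of $G$ and $H$, and let $(\rho,\rho')$ be either $(\sigma,\pi)$ or $(\pi,\sigma)$. Suppose that the Eisenstein series attached to $\tau\otimes\rho^w$ have a pole at $s_0>0$. By a {\sl residue} we mean any right translate of the residue at $s_0$ of one of them. For a residue $\CE$ and $f\in\CA(\tau\otimes\rho')$, put
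$$
c(s;f,\CE)=\begin{cases}c(f_s,\CE_Q)&\text{if }\rho=\sigma,\\ c(\CE_P,f_s)&\text{if }\rho=\pi.\end{cases}
$$

\begin{lem}[Non-vanishing]\label{lem-nv}
If $\CB$ is non-zero on $\pi\times\sigma$, then for each real $s$ there are $f$ and $\CE$ with $c(s;f,\CE)\neq0$.
\end{lem}

\begin{proof}
Let $\phi$ and $\phi'$ be the two arguments of $c$, and put
$$
F(g,h)=\int_{[L]^1}\phi^{(0)}(mg)\,\phi'(mh)\,dm.
$$
Thus $c(s;f,\CE)=\int_K\int_{B(\BA)}F(u\kappa,\kappa)\,du\,d\kappa$. Restrict $\phi$ and $\phi'$ to the Levi subgroups. By (E2) and irreducibility, as $f$ and $\CE$ vary these restrictions run through all $K$-finite vectors of $\tau\otimes\pi$ and $\tau\otimes\sigma$, up to powers of $|\det|$. On them, $F(1,1)$ is the tensor product of $\CB$ with the bilinear Petersson pairing on $\tau\times\tau$. That pairing is non-zero because $\tau$ is self-dual. So we may assume that $F(1,1)\neq0$.

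The value $F(u\kappa,\kappa)$ depends only on the coset $P(\BA)u\kappa$. Indeed, $P\cap\wt N\wt H=(P\cap\wt N)Q$, and $P\cap\wt N=N\exp(X\wedge Y)$ lies in $D_0$. If $u\kappa=pu'\kappa'$ with $p\in P(\BA)$, then $p=nq$ with $n\in(P\cap\wt N)(\BA)$, $\nu(n)=1$, and $q=\kappa\kappa'^{-1}\in Q(\BA)\cap K$. For such elements $F(nqg,qh)=F(g,h)$.

We are free to multiply $f$ by a $K$-finite function $\beta$ on its compact adelic flag variety. Such $\beta$ are uniformly dense in the continuous functions.

{\bf Case $\rho=\sigma$.} Here $\beta$ is a function on $P(\BA)\bs\wt G(\BA)$, and
$$
c(s;\beta f,\CE)=\int_K\int_{B(\BA)}\beta(u\kappa)F(u\kappa,\kappa)\,du\,d\kappa.
$$
The right side defines a finite complex measure on that space. Consider the bounded function equal to $\overline{F(u\kappa,\kappa)}$ at $P(\BA)u\kappa$ and to $0$ elsewhere. It is Borel because $B(\BA)\times K$ is $\sigma$-compact, and its integral is positive. So the measure is non-zero, and some $K$-finite $\beta$ has a non-zero integral.

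{\bf Case $\rho=\pi$.} Put $J(\kappa)=\int_{B(\BA)}F(u\kappa,\kappa)\,du$. By Lemma \ref{lem-decay}(2), applied to $F(\cdot,1)$, we may translate $\CE$ so that $J(1)\neq0$. The function $J$ is continuous. It is left invariant under $Q(\BA)\cap K$, which permutes the cosets $P(\BA)u$ preserving the measure. Now $c(s;\beta f,\CE)=\int_K\beta J\,d\kappa$, and it suffices to take $\beta$ close to $\overline J$.
\end{proof}

\section{Structure of the Global Arthur Parameters}\label{sec-main}

Throughout this section, $\pi$ and $\sigma$ are irreducible cuspidal automorphic representations of $G(\BA)$ and $H(\BA)$ such that $\CB$ is non-zero on $\pi\times\sigma$. As before, $(\rho,\rho')$ is this pair in either order.

\subsection{The longest blocks}

\begin{prop}[Transfer of Poles]\label{prop-transfer}
Let $(\tau,b)$ be a block of $\psi_\rho$, and suppose that all blocks of $\psi_{\rho'}$ have length at most $b$. If an Eisenstein series attached to $\tau\otimes\rho^w$ has a pole at $\frac{b+1}2$, then an Eisenstein series attached to $\tau\otimes\rho'$ has a pole at $\frac b2$.
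\end{prop}

\begin{proof}
By Lemma \ref{lem-nv}, there are a residue $\CE$ at $\frac{b+1}2$ and $f\in\CA(\tau\otimes\rho')$ with $c(\frac b2;f,\CE)\neq0$. Let $s\in(0,\frac b2)$ be a regular point of $E(f,s)$. The exponents of $E(f,s)$ are $\pm s$ and that of $\CE$ is $-\frac{b+1}2$, so Proposition \ref{prop-polar} applies. Write $\CB^*(s)$ for the regularized period of these two forms. We claim that $\CB^*(s)=0$.

Choose a finite place $v$ at which the groups are split, all the data are unramified, and \eqref{supp} describes $\rho_v$ and $\rho'_v$. Among the characters from which $\tau_v$ is induced, let $\mu$ have the largest exponent. Since $\tau$ is self-dual, all these exponents lie in $[-e(\mu),e(\mu)]$, and $e(\mu)\geq0$. Put $\chi=\mu\abs^{b/2}$.

The residue $\CE$ is square-integrable, so its translates at $v$ span an irreducible representation $\Pi_1$, the unramified constituent of $\tau_v\abs^{(b+1)/2}\rtimes\rho_v^w$. In its cuspidal support, the first factor supplies $\chi\abs^{1/2}$, and the block $(\tau,b)$ of the second factor supplies $\chi\abs^{-1/2}$ or its inverse. Hence $\Pi_1$ is the unramified constituent of some $(\chi\circ\det_{\GL_2})\rtimes\Sigma$, for a suitable isotropic plane.

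The translates of $E(f,s)$ at $v$ span a representation of finite length, whose constituents $\Pi_2$ are constituents of $\tau_v\abs^s\rtimes\rho_v'$. The exponents coming from $\tau_v\abs^s$ are at most $e(\mu)+s$ in absolute value. By (G1), those coming from $\rho'_v$ are less than $\frac12+\frac{b-1}2$ in absolute value. All are therefore smaller than $e(\chi)=e(\mu)+\frac b2$, and $\chi$ occurs in no $\Pi_2$. By Lemma \ref{lem-local}, no pair $\Pi_1,\Pi_2$ has a non-zero Bessel functional. The equivariance of $\CB^*$ now proves the claim.

If $E(f,s)$ were holomorphic at $\frac b2$, Proposition \ref{prop-polar} would give
$$
0=\CB^*(s)=\frac{T^{s-\frac b2}}{\frac b2-s}\,c(s;f,\CE)+O(1)
$$
as $s$ increases to $\frac b2$. This contradicts $c(\frac b2;f,\CE)\neq0$.
\end{proof}

\begin{thm}[Longest Blocks]\label{thm-main}
Assume that the Bessel period is non-zero on $\pi\times\sigma$. Let $b$ be the largest length of a block of $\psi_\pi$ or $\psi_\sigma$, and suppose that $b\geq2$. If $(\tau,b)$ is a block of one of the two parameters, then $(\tau,b-1)$ is a block of the other.
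\end{thm}

\begin{proof}
Let $(\tau,b)$ be a block of $\psi_\rho$, and suppose first that $W\neq0$. By Lemma \ref{lem-pole} and Proposition \ref{prop-transfer}, an Eisenstein series attached to $\tau\otimes\rho'$ has a pole at $\frac b2$. By (E3), its residue lies in the discrete spectrum. Let $\psi^+$ be the parameter of an irreducible summand of the representation that it generates. By (G3), the multiset \eqref{supp} of $\psi^+$ is that of $\psi_{\rho'}$ together with $\tau\abs^{b/2}$ and $\tau\abs^{-b/2}$.

For any parameter, the multiplicity of the block $(\tau,b-1)$ equals the multiplicity of $\tau\abs^{\frac b2-1}$ in \eqref{supp} minus that of $\tau\abs^{\frac b2}$. In passing from $\psi_{\rho'}$ to $\psi^+$, this difference drops by one. It is non-negative for $\psi^+$, so it is positive for $\psi_{\rho'}$, as required.

If $W=0$, then $\CB$ is a Whittaker coefficient on the split group $\SO_{2\ell+1}$, and we show that $b\geq2$ cannot happen. Otherwise, at almost every $v$ two Satake eigenvalues of $\pi_v$ have ratio $q_v$, the order of the residue field. That is, a root of $\Sp_{2\ell}(\BC)$ takes the value $q_v$. Then $\pi_v$ is a constituent of a representation induced from a character of a Levi subgroup other than the torus. No such constituent is generic (\cite[\S1]{CS80}).
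\end{proof}

\subsection{One of the parameters is generic}
We can now deduce Theorem 3.1 of \cite{JZ19}, which is the case $\rho'=\pi$ below, and Theorem 3.3 of \cite{JZ19}, which is the case $\rho'=\sigma$.

\begin{thm}[Jiang--Zhang]\label{thm-jz}
Assume that the Bessel period is non-zero on $\pi\times\sigma$, and that $\psi_{\rho'}=(\eta_1,1)\boxplus\cdots\boxplus(\eta_r,1)$ is generic. Then
$$
\psi_\rho=(\zeta_1,1)\boxplus\cdots\boxplus(\zeta_l,1)\boxplus(\xi_1,2)\boxplus\cdots\boxplus(\xi_p,2)
$$
with $l,p\geq0$, and $\{\xi_1,\dots,\xi_p\}\subset\{\eta_1,\dots,\eta_r\}$.
\end{thm}

\begin{proof}
If $\psi_\rho$ is generic, there is nothing to prove. Otherwise let $(\tau,b)$ be a longest block of $\psi_\rho$. By Theorem \ref{thm-main}, $(\tau,b-1)$ is one of the $(\eta_i,1)$, so $b=2$. Every block $(\xi_j,2)$ is then a longest block, and so $\xi_j$ is one of the $\eta_i$.
\end{proof}

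\subsection{A remark on central $L$-values}
Proposition \ref{prop-transfer} allows $b=1$. Take $\rho'=\pi$ in Theorem \ref{thm-jz}, and suppose that $L^S(\frac12,\zeta_i\times\xi_j)\neq0$ for all $j$. Then \eqref{gk} has a pole at $s=1$ for $\tau=\zeta_i$ and $\rho=\sigma$. The proposition gives a pole at $\frac12$ of an Eisenstein series attached to $\zeta_i\otimes\pi$. In the proof of their result on central values (\cite[Theorem 3.4]{JZ19}), Jiang and Zhang use the zeta integrals to obtain this same pole from the same non-vanishing. The zeta integrals can thus be avoided there too. Their subsequent passage from the pole to a complete $L$-value uses normalized intertwining operators, and we do not reprove it.

\end{document}
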